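\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\tG}{\tilde{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\inn}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Coloring count cones and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Lidick\'y conjectured that if the outer face of a plane near-triangulation is bounded by a $5$-cycle,
then at least a quarter of its $4$-colorings use only three colors on this cycle. The conjecture implies the Four Color Theorem.
They verified its dual form, which says that certain counts of $3$-edge-colorings lie in an explicit cone,
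for graphs with fewer than $30$ vertices. We extend this to graphs with fewer than $36$ vertices.
For plane graphs of every size, we prove the two relaxations of the conjecture in which $3$-edge-colorings are replaced by
weighted triples of perfect matchings and by Fulkerson covers. In both cases the cone we obtain is exactly the conjectured one.
\end{abstract}

\medskip

The Four Color Theorem~\cite{AH,AHK,RSST} is equivalent to the following statement. If $D$ is a loopless plane near-triangulation
(a connected plane graph whose inner faces are triangles) bounded by a $5$-cycle $C$, then some $4$-coloring of $D$ uses only three colors on $C$.
The known proofs say very little about how common such colorings are.
Dvo\v{r}\'ak and Lidick\'y~\cite{DL} studied the linear constraints that Kempe chains impose on the numbers of extensions of the colorings of $C$,
and were led to conjecture that these colorings always form at least a quarter of all $4$-colorings of $D$.
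The constant is attained when $D$ has no vertices besides those of $C$.

The conjecture is best stated for the dual graph, as the claim that a vector counting its $3$-edge-colorings belongs to a cone $B'_5$ with eleven rays.
The main result of~\cite{DL} is a computer-assisted proof of this claim for dual graphs with fewer than $30$ vertices.
We are not aware of any later progress, and in this note we go further in two directions.

First, we prove the conjecture for dual graphs with fewer than $36$ vertices (Theorem~\ref{thm-36}).
The proof uses the computer-verified lemma of~\cite{DL} and needs no further computation.

Second, we give a result with no restriction on the size of the graph, whose proof uses neither a computer nor the Four Color Theorem.
A $3$-edge-coloring is a triple of perfect matchings that covers each edge once.
We show that the conjecture becomes a theorem if we count all triples of perfect matchings, with arbitrary non-negative edge weights (Corollary~\ref{cor-weights}).
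The same is true if we count, with suitable multiplicities, sextuples that cover each edge twice (Corollary~\ref{cor-fulk}).
Both statements are consequences of the conjecture, and both follow from one polynomial identity (Theorem~\ref{thm-id}).
The link between triples of perfect matchings and $3$-edge-colorings is familiar from the triple dimer model on bipartite graphs~\cite{DKS,KS},
and the tool behind the identity is graphical condensation~\cite{Kuo04,Kuo06,YYZ}.

We do not settle the conjecture itself. Observation~\ref{obs-coef} describes exactly what separates it from our second result.

\section{Definitions}

Graphs may have loops and parallel edges, and each edge consists of two half-edges. We mostly follow the notation of~\cite{DL}.

\subsection{Near-cubic graphs and their edge-colorings}

A \emph{rooted graph} is a triple $\tG=(G,v,\nu)$, where $G$ is a graph, $v$ is a vertex of $G$ of degree $d=d(\tG)$,
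and $\nu$ labels the half-edges at $v$ bijectively by the elements of $\ZZ_d$.
It is \emph{plane} if $G$ is a plane graph and the labels follow the cyclic order around $v$.
It is \emph{near-cubic} if $G$ is connected and every vertex other than $v$ has degree three.

A \emph{$3$-edge-coloring} of a near-cubic graph colors the edges by $1$, $2$, $3$ so that all three colors appear at each vertex other than $v$.
Through $\nu$, it \emph{extends} a function $\psi:\ZZ_d\to\{1,2,3\}$. By a standard parity argument, $|\psi^{-1}(c)|\equiv d\pmod 2$ for each color $c$.
Functions with this property are called \emph{$d$-precolorings}.
The vector $n_{\tG}$ assigns to each $d$-precoloring the number of $3$-edge-colorings of $\tG$ that extend it.

A $5$-precoloring uses one color three times and each of the others once. Up to a permutation of colors there are ten of them, namely for $i\in\ZZ_5$,
\begin{itemize}
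\item $\psi^a_i$, with color $1$ on $\{i-1,i,i+1\}$, color $2$ on $i+2$ and color $3$ on $i+3$, and
\item $\psi^b_i$, with color $1$ on $\{i,i+2,i+3\}$, color $2$ on $i+1$ and color $3$ on $i+4$.
\end{itemize}
A function $x$ on $5$-precolorings is \emph{symmetric} if it is invariant under permutations of colors. We then write
$$a_i(x)=x(\psi^a_i),\qquad b_i(x)=x(\psi^b_i),\qquad a(x)=\sum_{i\in\ZZ_5}a_i(x),\qquad b(x)=\sum_{i\in\ZZ_5}b_i(x),$$
and we omit $x$ when it is clear from the context.
Under Tait's correspondence~\cite{Tait}, the precolorings $\psi_i^a$ come from the colorings of a $5$-cycle that use three colors,
and the precolorings $\psi^b_i$ from those that use four.

\subsection{Matchings and Fulkerson covers}

Let $\tG=(G,v,\nu)$ be a rooted graph with $d(\tG)=5$, not necessarily near-cubic.
A \emph{$1$-factor} of $\tG$ is a set $M$ of edges that contains exactly one half-edge at each vertex other than $v$.
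Let $\partial M\subseteq\ZZ_5$ be the set of labels of its half-edges at $v$.
Take a variable $w_e$ for each edge $e$. For $S\subseteq \ZZ_5$ and a $5$-precoloring $\psi$, define the polynomials
$$Z_S=\sum_{M:\,\partial M=S}\ \prod_{e\in M}w_e
\qquad\text{and}\qquad
P_{\tG}(\psi)=Z_{\psi^{-1}(1)}Z_{\psi^{-1}(2)}Z_{\psi^{-1}(3)},$$
where the sum is over $1$-factors. Thus $P_{\tG}$ is a symmetric function that counts triples of $1$-factors.
If $\tG$ is near-cubic, then $n_{\tG}(\psi)$ is the coefficient of $\prod_e w_e$ in $P_{\tG}(\psi)$.

Following~\cite{Ful}, a \emph{Fulkerson cover} of a near-cubic graph $\tG$ is a sequence $M_1,\ldots,M_6$ of $1$-factors that contains each edge exactly twice.
Let $N_{\tG}(\psi,\psi')$ be the number of Fulkerson covers with $\partial M_c=\psi^{-1}(c)$ and $\partial M_{c+3}=(\psi')^{-1}(c)$ for $c=1,2,3$.
We sort the covers according to the precoloring given by the first three $1$-factors, and set
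$$f_{\tG}(\psi)=\sum_{i\in\ZZ_5}\bigl(2N_{\tG}(\psi,\psi^a_i)+N_{\tG}(\psi,\psi^b_i)\bigr).$$
Equivalently, $f_{\tG}(\psi)$ is the coefficient of $\prod_e w_e^2$ in $P_{\tG}(\psi)\cdot\bigl(2a(P_{\tG})+b(P_{\tG})\bigr)$.

\section{The cone $B'_5$ and the conjecture}

The cone $B'_5$ is generated by the vectors $n_{\tG}$ of the following eleven plane near-cubic graphs, where $i\in\ZZ_5$.
In each case we list the non-zero values among $a_0,\ldots,a_4,b_0,\ldots,b_4$.
\begin{itemize}
\item In $\tilde Y_i$, the half-edges $i+2$ and $i+3$ form a loop and the other three lead to a single vertex. Here $a_{i+2}=a_{i+3}=b_i=1$.
\item In $\tilde F_i$, the graph $G-v$ is a path with three vertices, which receive the half-edges $\{i+1,i+2\}$, $\{i\}$ and $\{i+3,i+4\}$ in order.
Here $a_i=b_i=b_{i+2}=b_{i+3}=1$.
\item $\tilde C_5$ is the wheel with five spokes and center $v$. Here $a_0=\cdots=a_4=1$.
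\end{itemize}

\begin{conjecture}[Dvo\v{r}\'ak and Lidick\'y~\cite{DL}]\label{conj}
If $\tG$ is a plane near-cubic graph and $d(\tG)=5$, then $n_{\tG}\in B'_5$.
\end{conjecture}

Kempe chains alone place $n_{\tG}$ in a larger cone $B_5$. It has one more ray, generated by the symmetric vector $\pi$ with $a_i(\pi)=0$ and $b_i(\pi)=1$ for all $i$.
This vector belongs to the non-plane near-cubic graph in which $G-v$ is a pentagram.
The next lemma is essentially in~\cite{DL}; we include a short proof.

\begin{lemma}\label{lemma-facets}
A symmetric non-negative vector $x$ belongs to $B'_5$ if and only if $3a\ge b$ and
\begin{equation}\label{eq-lin}
a_{i+3}+b_{i+4}=a_{i+2}+b_{i+1}\qquad\text{for all $i\in\ZZ_5$.}
\end{equation}
\end{lemma}
\begin{proof}
Consider the tournament on $\ZZ_5$ in which the arc $i\to i+1$ carries the value $a_{i+3}$ and the arc $i\to i+3$ carries $b_{i+4}$.
Then (\ref{eq-lin}) says that $x$ is a circulation.
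The tournament has twelve directed cycles: five triangles, five $4$-cycles and two $5$-cycles.
They correspond to the vectors $n_{\tilde Y_i}$, $n_{\tilde F_i}$, $n_{\tilde C_5}$ and $\pi$, on which $3a-b$ takes the values $5$, $0$, $15$ and $-5$, respectively.
Hence the conditions are necessary.

Conversely, a non-negative circulation is a non-negative combination of directed cycles, say
$$x=\sum_i \alpha_i n_{\tilde Y_i}+\sum_i \beta_i n_{\tilde F_i}+\gamma\, n_{\tilde C_5}+\lambda\pi .$$
The inequality $3a\ge b$ says that $\lambda\le 3\gamma+\sum_i\alpha_i$. We can therefore eliminate $\pi$ using
$n_{\tilde Y_i}+\pi=n_{\tilde F_{i+2}}+n_{\tilde F_{i+3}}$ and $n_{\tilde C_5}+3\pi=\sum_i n_{\tilde F_i}$.
\end{proof}

\section{The cone of triples of matchings}

We start with the four-point condensation identity for non-bipartite plane graphs; see Yan, Yeh and Zhang~\cite{YYZ} and Kuo~\cite{Kuo06}.
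We give the usual switching proof in our setting.

\begin{lemma}\label{lemma-cond}
Let $\tG$ be a plane rooted graph with $d(\tG)=5$, and let $S,S'\subseteq\ZZ_5$ be such that $S\sd S'=\{1,2,3,4\}$.
For $R\subseteq\{1,2,3,4\}$, let $\Pi(R)=Z_{S\sd R}Z_{S'\sd R}$. Then
$$\Pi(\emptyset)+\Pi(\{1,3\})=\Pi(\{1,2\})+\Pi(\{1,4\}).$$
\end{lemma}
\begin{proof}
Let $(M,M')$ be a pair of $1$-factors counted by $\Pi(R)$. In $M\sd M'$, every vertex other than $v$ has degree $0$ or $2$,
and the half-edges at $v$ are $1$, $2$, $3$, $4$. Hence $M\sd M'$ contains two cycles through $v$, which meet only in $v$.
By planarity, they pair the half-edges either as $12|34$ or as $14|23$. Write $\Pi(R)=\Pi_1(R)+\Pi_2(R)$ accordingly.

Exchanging $M$ and $M'$ along the cycle that contains the half-edge $1$ is an involution which preserves both the weight of the pair and $M\sd M'$. Thus
$\Pi_1(R)=\Pi_1(R\sd\{1,2\})$ and $\Pi_2(R)=\Pi_2(R\sd\{1,4\})$.
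Exchanging $M$ and $M'$ entirely shows that $\Pi_1(R)$ and $\Pi_2(R)$ do not change when $R$ is replaced by its complement in $\{1,2,3,4\}$. Therefore
\begin{align*}
\Pi_1(\emptyset)&=\Pi_1(\{1,2\}), & \Pi_1(\{1,3\})&=\Pi_1(\{2,3\})=\Pi_1(\{1,4\}),\\
\Pi_2(\emptyset)&=\Pi_2(\{1,4\}), & \Pi_2(\{1,3\})&=\Pi_2(\{3,4\})=\Pi_2(\{1,2\}),
\end{align*}
and we add these four equalities.
\end{proof}

The lemma can be applied with the half-edge $0$ in neither of $S$ and $S'$, or in both.
The first choice recovers the linear relations (\ref{eq-lin}).
The second gives a quadratic relation, and it is this relation that produces the conjectured facet of $B'_5$.

\begin{theorem}\label{thm-id}
Let $\tG$ be a plane rooted graph with $d(\tG)=5$. The polynomials $a_i=a_i(P_{\tG})$ and $b_i=b_i(P_{\tG})$ satisfy (\ref{eq-lin}), and
\begin{equation}\label{eq-id}
(3a-b)(2a+b)=25\Bigl(Z_{\ZZ_5}\prod_{i\in\ZZ_5}Z_{\{i\}}+\sum_{i\in\ZZ_5}a_ia_{i+1}\Bigr).
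\end{equation}
In particular, all coefficients of $(3a-b)(2a+b)$ are non-negative.
\end{theorem}
\begin{proof}
We write $Z_{013}$ for $Z_{\{0,1,3\}}$, and so on. By definition,
$$a_i=Z_{\{i+2\}}Z_{\{i+3\}}Z_{\{i-1,i,i+1\}}\quad\text{and}\quad b_i=Z_{\{i+1\}}Z_{\{i+4\}}Z_{\{i,i+2,i+3\}}.$$
Lemma~\ref{lemma-cond} with $S=\{1\}$ and $S'=\{2,3,4\}$ gives
$$Z_1Z_{234}+Z_3Z_{124}=Z_2Z_{134}+Z_4Z_{123}.$$
After multiplication by $Z_0$, this reads $a_3+b_4=b_1+a_2$. Rotating the labels, we obtain all of (\ref{eq-lin}).

Let $\delta_j=a_j+a_{j+2}+a_{j+3}-b_j$. By (\ref{eq-lin}),
$$\delta_{i+1}-\delta_{i+4}=a_{i+3}-a_{i+2}-b_{i+1}+b_{i+4}=0.$$
Hence all five $\delta_j$ are equal to one polynomial $\delta$. Summing over $j$ gives $5\delta=3a-b$, and so $5(a-\delta)=2a+b$.

Lemma~\ref{lemma-cond} with $S=\{0\}$ and $S'=\ZZ_5$ gives
$$Z_0Z_{01234}+Z_{013}Z_{024}=Z_{012}Z_{034}+Z_{014}Z_{023}.$$
Let $u=Z_{01234}Z_0Z_1Z_2Z_3Z_4$. After multiplication by $Z_1Z_2Z_3Z_4$, the equality becomes $u+b_2b_3=a_1a_4+a_0b_0$.
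Substituting $b_j=a_j+a_{j+2}+a_{j+3}-\delta$, we get
\begin{align*}
u&=a_1a_4+a_0(a_0+a_2+a_3-\delta)-(a_0+a_2+a_4-\delta)(a_0+a_1+a_3-\delta)\\
&=\delta(a-\delta)-(a_0a_1+a_1a_2+a_2a_3+a_3a_4+a_4a_0),
\end{align*}
which is (\ref{eq-id}).
\end{proof}

\begin{corollary}\label{cor-weights}
For every plane rooted graph $\tG$ with $d(\tG)=5$ and all non-negative real edge weights, the value of $P_{\tG}$ belongs to $B'_5$.
\end{corollary}
\begin{proof}
The value is symmetric and non-negative, and it satisfies (\ref{eq-lin}). If it is not the zero vector, then $2a+b>0$, and (\ref{eq-id}) gives $3a\ge b$.
Now apply Lemma~\ref{lemma-facets}.
\end{proof}

\begin{corollary}\label{cor-fulk}
Every plane near-cubic graph $\tG$ with $d(\tG)=5$ satisfies $f_{\tG}\in B'_5$.
\end{corollary}
\begin{proof}
The vector $f_{\tG}$ arises from $P_{\tG}$ by multiplying by $2a(P_{\tG})+b(P_{\tG})$ and taking the coefficient of $\prod_e w_e^2$.
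Hence it is symmetric and non-negative, and it satisfies (\ref{eq-lin}).
The number $3a(f_{\tG})-b(f_{\tG})$ is a coefficient of the left-hand side of (\ref{eq-id}), so it is non-negative. Now apply Lemma~\ref{lemma-facets}.
\end{proof}

Neither corollary holds with a smaller cone. Indeed, suppose that $G-v$ is a tree or a $5$-cycle, and consider a triple of $1$-factors counted by $P_{\tG}(\psi)$.
It uses each edge at $v$ once, and the multiplicities at each other vertex sum to three. This forces every edge to be used exactly once.
Thus $P_{\tG}=n_{\tG}\prod_e w_e$ and $f_{\tG}=(2a(n_{\tG})+b(n_{\tG}))\,n_{\tG}$, and all eleven rays of $B'_5$ occur in both corollaries.
For the pentagram the same argument gives $f_{\tG}=5\pi\notin B'_5$, so planarity is needed.

\begin{observation}\label{obs-coef}
Conjecture~\ref{conj} holds if and only if for every plane rooted graph $\tG$ with $d(\tG)=5$, all coefficients of $3a(P_{\tG})-b(P_{\tG})$ are non-negative.
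\end{observation}
\begin{proof}
If $\tG$ is near-cubic, then $n_{\tG}$ is the coefficient of $\prod_e w_e$ in $P_{\tG}$. So the condition implies the conjecture,
by Theorem~\ref{thm-id} and Lemma~\ref{lemma-facets}.
Conversely, let $\prod_e w_e^{k_e}$ be a monomial that appears in $P_{\tG}$, and replace each edge $e$ by $k_e$ parallel edges.
Now $v$ has degree five and all other vertices have degree three, so the component containing $v$ forms a plane near-cubic graph $\tG'$.
The coefficient of the monomial in $P_{\tG}(\psi)$ is $n_{\tG'}(\psi)$ times a non-negative constant that does not depend on $\psi$.
This constant is the number of $3$-edge-colorings of the other components divided by $\prod_e k_e!$.
\end{proof}

Thus the conjecture asks that the polynomial $3a-b$ have non-negative coefficients.
We have shown that it is non-negative on the positive orthant, and that its product with $2a+b$ has non-negative coefficients.
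We do not know how to remove this factor.

\section{Small graphs}

We now return to $3$-edge-colorings. The reductions in this section, and the bound of $18$ vertices in Lemma~\ref{lemma-bad}, come from~\cite{DL}.
There, a minimal obstruction with boundary of length seven is bounded in isolation.
We describe the smallest obstructions more precisely, and then show that they cannot be fitted together with the neighborhood of the root.

It is convenient to work with near-triangulations. A \emph{disc} is a simple near-triangulation $D$ whose outer face is bounded by a cycle,
the \emph{boundary} of $D$, of length $d(D)$. Vertices not on the boundary are \emph{interior}.
For a boundary vertex $c$, let $\inn(c)=\deg_D(c)-2$ be the number of non-boundary edges at $c$.

A \emph{shortcut} is a path of length $\ell\le 3$ whose ends lie on the boundary at distance at least $\ell$ along it,
and whose edges and other vertices are not on the boundary. The shortcuts of length one are the \emph{chords}.
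If the boundary is $c_0c_1\ldots c_6$, a \emph{tripod} consists of three paths of length two from an interior vertex to $c_i$, $c_{i+2}$ and $c_{i+4}$,
whose middle vertices are interior and distinct.
A shortcut splits $D$ into two discs, and a tripod splits it into three discs with boundaries of lengths $6$, $6$ and $7$.
A disc $D$ is \emph{tight} if $d(D)=7$ and $D$ has no shortcut and no tripod.

In~\cite[Section~4]{DL}, cones $K_d$ are constructed for $2\le d\le 7$. They are closed under rotations and reflections of the labels, and $K_5=B'_5$.
A disc $D$ with $d(D)\le 7$ is \emph{bad} if its dual $\tG$, rooted at the outer face, satisfies $n_{\tG}\notin K_{d(D)}$.
The following lemma collects everything we use from~\cite{DL}.

\begin{lemma}[Dvo\v{r}\'ak and Lidick\'y~\cite{DL}]\label{lemma-dl}
Conjecture~\ref{conj} holds for graphs with fewer than $30$ vertices.
If $\tG$ is a plane near-cubic graph with $d=d(\tG)\in\{2,3,4\}$, then $n_{\tG}$ is a non-negative combination of the vectors of plane near-cubic graphs
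with at most $d-2$ vertices other than the root. Moreover, every bad disc $D$ has the following properties.
\begin{itemize}
\item[\textnormal{(a)}] $d(D)\ge 5$.
\item[\textnormal{(b)}] If $c$ is a boundary vertex of degree two, then $D-c$ is bad.
\item[\textnormal{(c)}] If $d(D)\le 6$ and $e$ is a boundary edge such that the third vertex of the triangle at $e$ is interior, then $D-e$ is bad.
\item[\textnormal{(d)}] If $d(D)=7$ and $D$ is split by a shortcut or by a tripod, then one of the resulting discs is bad.
\end{itemize}
\end{lemma}

Items (a)--(d) are contrapositives of parts of the computer-verified lemma in~\cite[Section~4]{DL}, stated for the dual.
Item (a) follows from its part (a), item (b) from parts (e) and (g), and item (c) from part (f).
Item (d) is part (g) for shortcuts, and parts (h) and (i) for tripods.

From now on, $\tG=(G,v,\nu)$ is a counterexample to Conjecture~\ref{conj} with the fewest vertices, and $D_0$ is the dual of $G$ with $v$ as the outer face.

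\begin{lemma}\label{lemma-cuts}
The graph $D_0$ is a bad disc with $d(D_0)=5$ and with $|V(G)|/2-2$ interior vertices, and it has no shortcut.
A cycle of length at most four in $D_0$ has no vertex inside, and a $5$-cycle other than the boundary has at most one vertex inside.
\end{lemma}
\begin{proof}
Since $n_{\tG}\neq 0$, the parity argument shows that $G$ has no bridge.
Let $U\subseteq V(G)\setminus\{v\}$ be a non-empty set such that $G[U]$ and $G-U$ are connected, and let $k$ be the number of edges leaving $U$.
Suppose that either $k\le 4$, or $k=5$ and $U\ne V(G)\setminus\{v\}$. We claim that $|U|\le k-2$ in the first case and $|U|\le 5$ in the second.

Contract $G-U$ to a root and delete the resulting loops. We obtain a plane near-cubic graph $\tG_U$, and $n_{\tG}$ depends linearly on $n_{\tG_U}$.
By Lemma~\ref{lemma-dl} or by the minimality of $\tG$, the vector $n_{\tG_U}$ is a non-negative combination of the vectors of plane near-cubic graphs
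with at most $k-2$, respectively five, vertices other than the root.
As $B'_5$ is a convex cone, substituting one of these graphs for $G[U]$ gives a vector outside $B'_5$.
Components not containing $v$ and closed curves without vertices only contribute a constant factor, and can be discarded.
If the claim failed, we would obtain a smaller counterexample.

Since $|V(G)|\ge 30$, the claim applied to the components of $G-v$ shows that one of them receives all five half-edges at $v$, and so it is the only component.
Hence $D_0$ is bounded by a $5$-cycle.
The cycles of $D_0$ correspond to the minimal edge cuts of $G$, and a $k$-cycle with $j$ vertices inside encloses $2j+k-2$ triangles.
This gives the number of interior vertices of $D_0$. Together with the claim, it also shows that $D_0$ is simple and gives the statement on short cycles.
Finally, a shortcut in $D_0$ has length at most two, and would split $D_0$ into discs with boundaries of lengths at most $4$ and $5$.
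Then $D_0$ would have at most two interior vertices, contrary to $|V(G)|\ge 30$.
\end{proof}

Let $v_0v_1v_2v_3v_4$ be the boundary of $D_0$, and let $T$ be the triangulation obtained from $D_0$ by adding a vertex $z$ adjacent to $v_0,\ldots,v_4$. Then
\begin{equation}\label{eq-size}
|V(T)|=|V(G)|/2+4.
\end{equation}
In the rest of the section, all discs are subgraphs of $D_0$ consisting of a cycle and everything inside it, and $\deg$ without a subscript refers to $T$.
By Lemma~\ref{lemma-cuts}, $T$ has minimum degree five: an interior vertex of smaller degree would lie inside a cycle of length at most four,
and a vertex $v_i$ of smaller degree would give a shortcut.

For a disc $D$, let
$$m(D)=\sum_c(\inn(c)-2),$$
where the sum is over the boundary vertices. The next lemma is a version of Birkhoff's observation on second neighborhoods~\cite{Bir}.

\begin{lemma}\label{lemma-layer}
Let $D$ be a disc with $d(D)\in\{5,7\}$ and with no shortcut. Then $\inn(c)\ge 2$ for each boundary vertex $c$, and the interior vertices adjacent to the boundary
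induce a cycle $L$ of length $d(D)+m(D)$. Of its vertices, $d(D)$ have two consecutive neighbors on the boundary, and the other $m(D)$ have exactly one.
\end{lemma}
\begin{proof}
There is no chord, and no interior vertex is adjacent to two non-consecutive boundary vertices. In particular, $\inn(c)\ge 2$ for each $c$.
An interior vertex adjacent to two consecutive boundary vertices forms a face with them, by Lemma~\ref{lemma-cuts}.
Hence the paths formed by the interior neighbors of the boundary vertices join up to a cycle $L$ with the stated length and adjacencies.

Suppose that $yy'$ is a chord of $L$, and let $c$ and $c'$ be neighbors of $y$ and $y'$ on the boundary.
We have $c\ne c'$, since otherwise $cyy'$ would be a face and $yy'$ an edge of $L$.
As $cyy'c'$ is not a shortcut, it forms a cycle of length at most five with an arc of the boundary.
One of the two arcs of $L$ between $y$ and $y'$ lies inside this cycle, so the cycle has a vertex $y''$ of $L$ inside.
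By Lemma~\ref{lemma-cuts}, the cycle has length five and $y''$ is the only vertex inside.
Then $y''$ is adjacent to all five vertices of the cycle, and $cy''c'$ is a shortcut, a contradiction.
\end{proof}

We call the vertices of $L$ with two neighbors on the boundary \emph{corners}, and those with one neighbor \emph{midpoints}.
A boundary vertex $c$ is adjacent to $\inn(c)-2$ midpoints.
Let $X(D)$ be the set of vertices inside $L$. Since $L$ is induced, $X(D)$ is non-empty, and
\begin{equation}\label{eq-count}
|V(D)|=2d(D)+m(D)+|X(D)|.
\end{equation}

\begin{lemma}\label{lemma-tight}
If $D$ is a tight disc, then $|X(D)|\ge 3$. If $|X(D)|=3$, then $m(D)\ge 1$ and the following hold, where $c_0c_1\ldots c_6$ is the boundary,
traversed from any vertex in either direction.
\begin{itemize}
\item[\textnormal{(a)}] If $m(D)=1$ and $\inn(c_0)=3$, then the corner adjacent to $c_1$ and $c_2$ has degree five.
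\item[\textnormal{(b)}] If $m(D)=2$, then we cannot have $\inn(c_0)=\inn(c_1)=3$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X=X(D)$ and suppose that $|X|\le 3$. Go around $L$ and list the neighbors in $X$ of each of its vertices in order.
As $L$ is induced, $T[X]$ is connected and this traces the boundary walk of its outer face.
Each step $xx'$ of the walk \emph{occurs at} the vertex $y$ of $L$ for which $yxx'$ is the corresponding face.
The number of neighbors of $y$ in $X$ is one more than the number of steps at $y$.
Since $T$ has minimum degree five, at least one step occurs at each midpoint.
The total number $t$ of steps is $0$, $2$, $3$ or $4$, according to whether $T[X]$ is a vertex, an edge, a triangle or a path with three vertices.

Give the \emph{position} $i$ to the midpoints adjacent to $c_i$, and the position $i+\frac12$ to the corner adjacent to $c_i$ and $c_{i+1}$, both modulo $7$.
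A vertex $x\in X$ \emph{sees} $c_i$ if they have a common neighbor on $L$.
Since $D$ has no tripod, no vertex of $X$ sees all of $c_i$, $c_{i+2}$ and $c_{i+4}$. In particular, none sees five consecutive boundary vertices, and so $t>0$.
Let the steps occur at positions $\alpha_1\le\cdots\le\alpha_t\le\alpha_{t+1}=\alpha_1+7$.
The vertex visited between the steps $j$ and $j+1$ sees $c_{\lfloor\alpha_j\rfloor},\ldots,c_{\lceil\alpha_{j+1}\rceil}$, and thus
\begin{equation}\label{eq-step}
\lceil\alpha_{j+1}\rceil-\lfloor\alpha_j\rfloor\le 3\qquad\text{for $j=1,\ldots,t$.}
\end{equation}
If $s$ of the steps occur at corners, then summing (\ref{eq-step}) gives $7+s\le 3t$. Hence $t\ge 3$ and $|X|=3$.

Suppose that $T[X]$ is a path $x_1x_2x_3$. Each boundary vertex lies in three of the seven triples $\{c_i,c_{i+2},c_{i+4}\}$,
so at least three boundary vertices are not seen by $x_2$. By symmetry, $x_1$ sees two of them.
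The walk visits $x_1$ once, say between the steps $j$ and $j+1$, and $x_2$ is adjacent to the vertices at which these two steps occur.
Thus the two vertices have indices strictly between $\lceil\alpha_j\rceil$ and $\lfloor\alpha_{j+1}\rfloor$.
By (\ref{eq-step}), $\alpha_j$ and $\alpha_{j+1}$ are integers that differ by three.
So there are two midpoints whose boundary neighbors are at distance three, and all claims of the lemma follow.

Suppose now that $T[X]$ is a triangle. Then $s\le 2$, and so $m(D)\ge 1$.
Each vertex of $X$ has at least three neighbors on $L$, so the three steps occur at distinct vertices.
In the situation of (a), one step occurs at position $0$ and two occur at corners, and (\ref{eq-step}) forces the positions of these corners to be $\frac52$ and $\frac92$.
No step occurs at position $\frac32$, so this corner has degree five.
In the situation excluded by (b), the steps occur at positions $0$ and $1$ and at one corner, whose position is some $\alpha\in(0,7)$.
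By (\ref{eq-step}) we have $\alpha>1$, and then $\lceil\alpha\rceil\le 4\le\lfloor\alpha\rfloor$. This is impossible, since $\alpha$ is not an integer.
\end{proof}

Next, we describe how bad discs can be shrunk.

\begin{lemma}\label{lemma-bad}
Let $D$ be a bad disc.
\begin{itemize}
\item[\textnormal{(a)}] If $D$ has a chord, then $\inn(c)=0$ for some boundary vertex $c$, and $D-c$ is bad.
\item[\textnormal{(b)}] If $D$ has no chord and $c$ is a boundary vertex with $d(D)+\inn(c)\le 8$, then $D-c$ is a bad disc with boundary of length $d(D)+\inn(c)-1$.
\item[\textnormal{(c)}] $D$ has at least $18$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
A chord cuts off a disc with boundary of length at most four. This disc has no interior vertex by Lemma~\ref{lemma-cuts},
so one of its vertices not on the chord has degree two in $D$. Together with Lemma~\ref{lemma-dl}(b), this gives (a).

For (b), let $y_0,\ldots,y_{j+1}$ be the neighbors of $c$ in $D$ in order, where $j=\inn(c)\ge 1$. The vertices $y_1,\ldots,y_j$ are interior.
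Delete the $j-1$ edges $cy_0,\ldots,cy_{j-2}$ one at a time. By Lemma~\ref{lemma-dl}(c), we arrive at a bad disc with boundary of length $d(D)+j-1\le 7$,
in which the neighbors of $c$ are $y_{j-1}$, $y_j$ and $y_{j+1}$.
If the length is seven, apply Lemma~\ref{lemma-dl}(d) and (a) to the shortcut $y_{j-1}y_jy_{j+1}$.
Otherwise, delete $cy_{j-1}$ and then $c$, using Lemma~\ref{lemma-dl}(c) and (b).

For (c), let $D'$ be a minimal bad disc contained in $D$. It has no chord by (a), so $d(D')=7$ by Lemma~\ref{lemma-dl}(c),
and it is tight by Lemma~\ref{lemma-dl}(d). By Lemma~\ref{lemma-tight} we have $m(D')+|X(D')|\ge 4$, and (\ref{eq-count}) gives $|V(D')|\ge 18$.
\end{proof}

We say that a disc $D$ \emph{misses} the $|V(T)|-|V(D)|$ vertices of $T$ that it does not contain.
If $T$ is small, then a bad disc that misses a few vertices has to be one of the discs described in Lemma~\ref{lemma-tight}.

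\begin{lemma}\label{lemma-miss}
Suppose that $|V(T)|\le 21$. Then every bad disc $D$ misses at most three vertices, and the following hold.
\begin{itemize}
\item[\textnormal{(a)}] If $d(D)=7$ and $D$ misses three vertices, then $D$ is tight and $m(D)\le 1$. If $m(D)=1$, then $|X(D)|=3$.
\item[\textnormal{(b)}] If $d(D)=7$, $D$ misses two vertices and $\inn(c)\ge 2$ for all boundary vertices $c$, then $D$ is tight and $m(D)\le 2$. If $m(D)=2$, then $|X(D)|=3$.
\item[\textnormal{(c)}] If $d(D)=6$ and $D$ misses at least two vertices, then it misses exactly two, and $\inn(c)\le 2$ for some boundary vertex $c$.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lemma-bad}(c).

Suppose that $d(D)=7$ and $D$ is not tight. By Lemma~\ref{lemma-dl}(d), one of the discs into which a shortcut or a tripod splits $D$ is bad,
and this disc omits at least one boundary vertex of $D$. In case (a), this is a contradiction.
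In case (b), it omits exactly one boundary vertex $c$. Then $c$ is cut off by a shortcut of length at most two between its two neighbors on the boundary,
and Lemma~\ref{lemma-cuts} gives $\inn(c)\le 1$, again a contradiction.
So $D$ is tight in both cases. The remaining claims of (a) and (b) follow from (\ref{eq-count}) and Lemma~\ref{lemma-tight},
since $|V(D)|\le 18$ and $|V(D)|\le 19$, respectively.

For (c), suppose first that $\inn(c)\ge 3$ for all boundary vertices $c$. Then $D$ has no chord by Lemma~\ref{lemma-bad}(a),
and deleting a boundary edge gives a bad disc $D'$ with $d(D')=7$ and the same vertices.
The value of $\inn$ drops by one at two vertices, and it is at least three at the new boundary vertex.
Hence $\inn\ge 2$ everywhere on the boundary of $D'$ and $m(D')\ge 5$, contradicting (a) or (b).
So $\inn(c)\le 2$ for some $c$. By Lemma~\ref{lemma-bad}(a) or (b), there is a bad disc that misses one more vertex than $D$, and thus $D$ misses exactly two.
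\end{proof}

It remains to examine the neighbors of $z$. All discs below have the form $T-O$ for a set $O$ of vertices,
and a boundary vertex $c$ of such a disc has $\inn(c)=\deg c-2-|N(c)\cap O|$.

\begin{lemma}\label{lemma-no5}
If $|V(T)|\le 21$, then none of $v_0,\ldots,v_4$ has degree five.
\end{lemma}
\begin{proof}
Suppose that $\deg v_0=5$. By Lemma~\ref{lemma-bad}(b), $D_1=D_0-v_0$ is a bad disc.
Its boundary is $v_1v_2v_3v_4u_4u_1$, where $u_1$ and $u_4$ are the remaining neighbors of $v_0$.
In $D_1$ we have $\inn(c)=\deg c-4$ for $c\in\{v_1,v_4\}$, and $\inn(c)=\deg c-3$ for the other four boundary vertices.
These values are positive, so $D_1$ has no chord. By Lemma~\ref{lemma-bad}(b), $D_1-c$ is bad whenever $\inn(c)\le 2$, and this disc misses three vertices.

If $\deg v_1=5$, then $D_1-v_1$ has boundary of length six, contradicting Lemma~\ref{lemma-miss}(c).

Suppose that $\deg v_1=6$. By Lemma~\ref{lemma-miss}(a), the disc $D_2=D_1-v_1$ is tight and $m(D_2)\le 1$.
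In $D_2$ we have $\deg u_1-4=\inn(u_1)\ge 2$. The argument so far applies to any two consecutive neighbors of $z$, and so
\begin{equation}\label{eq-56}
\parbox{0.82\textwidth}{if two consecutive neighbors of $z$ have degrees five and six, then the vertex other than $z$ that forms a face with them has degree at least six.}
\end{equation}
Since $m(D_2)\le 1$, some vertex $y\in\{v_3,u_4\}$ has $\inn(y)=2$, both in $D_2$ and in $D_1$.
By Lemma~\ref{lemma-miss}(a), the disc $D_1-y$ is tight, and in this disc $\deg v_4-5=\inn(v_4)\ge 2$.
Thus $\inn(v_4)=\deg v_4-4\ge 3$ in $D_2$.
It follows that $m(D_2)=1$ and $|X(D_2)|=3$, and that $\inn(v_4)=3$ and $\inn(v_3)=\inn(v_2)=2$ in $D_2$.
The last two equalities mean that $\deg v_3=5$ and $\deg v_2=6$.
Lemma~\ref{lemma-tight}(a) with $c_0c_1c_2=v_4v_3v_2$ shows that the corner adjacent to $v_3$ and $v_2$ has degree five. This contradicts (\ref{eq-56}).

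By symmetry, we have shown that $\deg v_i=5$ implies $\deg v_{i-1}\ge 7$ and $\deg v_{i+1}\ge 7$, for every $i$. In particular, $\deg v_1\ge 7$ and $\deg v_4\ge 7$.
If $\deg v_2=5$, then also $\deg v_3\ge 7$, and in $D_1-v_2$ both $v_3$ and $v_4$ have $\inn\ge 3$. This contradicts Lemma~\ref{lemma-miss}(a).
Hence $\deg v_2\ge 6$, and likewise $\deg v_3\ge 6$.
If $y\in\{u_1,u_4\}$ has degree five, then in $D_1-y$ both $v_2$ and $v_3$ have $\inn\ge 3$, which is the same contradiction.
Therefore $\inn\ge 3$ at all boundary vertices of $D_1$, contrary to Lemma~\ref{lemma-miss}(c).
\end{proof}

\begin{theorem}\label{thm-36}
Conjecture~\ref{conj} holds for every plane near-cubic graph with fewer than $36$ vertices.
\end{theorem}
\begin{proof}
Suppose that the smallest counterexample has fewer than $36$ vertices. By (\ref{eq-size}) we have $|V(T)|\le 21$,
and by Lemma~\ref{lemma-no5} the vertices $v_0,\ldots,v_4$ have degree at least six.

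Suppose that one of them, say $v_0$, has degree six. By Lemma~\ref{lemma-bad}(b), $D=D_0-v_0$ is a bad disc with $d(D)=7$, and it misses two vertices.
In $D$ we have $\inn(c)=\deg c-4\ge 2$ for $c\in\{v_1,v_4\}$, and $\inn(c)=\deg c-3\ge 2$ for the other boundary vertices.
Moreover, $\inn(v_2)\ge 3$ and $\inn(v_3)\ge 3$.
By Lemma~\ref{lemma-miss}(b), $D$ is tight, $m(D)=2$ and $|X(D)|=3$. This contradicts Lemma~\ref{lemma-tight}(b).

Hence $v_0,\ldots,v_4$ all have degree at least seven, and $m(D_0)\ge 10$.
Since $D_0$ has no shortcut, (\ref{eq-count}) gives $|V(D_0)|\ge 21$. Thus $|V(T)|\ge 22$, a contradiction.
\end{proof}

The argument does not extend to $36$ vertices as it stands. There is a triangulation with $22$ vertices and five-fold rotational symmetry
in which the sets of vertices at distances $0,\ldots,4$ from $z$ have sizes $1$, $5$, $10$, $5$, $1$ and consist of vertices of degrees $5$, $6$, $5$, $6$, $5$, respectively.
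In this triangulation each of the discs $D_0-v_i$ is tight, so Lemma~\ref{lemma-dl} does not reduce it any further.

\end{document}
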